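\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{org}{Organisation}
\newtheorem*{ack}{Acknowledgements}
\newtheorem*{con}{Conventions}
\newtheorem{claim}{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\aug}{\operatorname{aug}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Simple Slice Surfaces by Compression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Pencovitch uses a signature inequality to decide when a knot bounds a simple locally flat surface of given positive genus and given nonzero homology class in a simply-connected $4$-manifold. We give a short proof of this theorem by compressing a surface of large genus, one handle at a time. The ambient manifold is never changed, and the Lee--Wilczy\'nski splitting theorem is not used.
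\end{abstract}

\maketitle

\section{Introduction}

Fix a simply-connected $4$-manifold $N$ whose boundary is $S^3$, together with a knot $K\subset\partial N$. A locally flat surface in $N$ is called \emph{simple} when its complement has abelian fundamental group. Lee and Wilczy\'nski found the genera of closed simple surfaces in a given nonzero homology class \cite{LW90,LW97}. Their method was carried over to discs with boundary $K$ by Conway, Orson and Pencovitch \cite{COP}, and to surfaces of positive genus by Pencovitch \cite{Pen}. We give a simpler proof of the main theorem of \cite{Pen}.

Write $\Sigma_d(K)$ for the $d$-fold cyclic branched cover of $K$ and $\sigma_K$ for its Levine--Tristram signature. For a class $x\in H_2(N,\partial N)$ of divisibility $d$, put
\[
\sigma_j:=\sigma(N)-\frac{2j(d-j)}{d^2}\,x\cdot x+\sigma_K\bigl(e^{2\pi ij/d}\bigr),\qquad 0\le j<d.
\]

\begin{theorem}[{\cite[Theorem 1.1]{Pen}}]\label{thm:main}
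Suppose that $N$ is a compact, oriented, simply-connected $4$-manifold with $\partial N=S^3$, that $x\in H_2(N,\partial N)$ is nonzero of divisibility $d$, and that the knot $K\subset S^3$ has $H_1(\Sigma_d(K))=0$. For $g>0$, there is a simple surface of genus $g$ with boundary $K$ representing $x$ if and only if
\[
b_2(N)+2g\ \ge\ \max_{0\le j<d}|\sigma_j|.
\]
\end{theorem}

The necessity of the inequality goes back to Rokhlin, Viro and Gilmer \cite{Rok,Vir,Gil}. What is new here is the proof of sufficiency, which we deduce from the following statement about an arbitrary simple surface.

\begin{theorem}\label{thm:compress}
With $N$, $x$ and $K$ as above, let $F$ be a simple surface of genus $h\ge2$ with boundary $K$ representing $x$. If $b_2(N)+2h>|\sigma_j|$ for all $0<j<d$, then $F$ can be compressed along an embedded disc to a simple surface of genus $h-1$ with the same boundary and homology class.
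\end{theorem}

The proof in \cite{Pen} builds a surface in $N\#^k(S^2\times S^2)$ and removes the extra summands with the splitting theorem \cite[Theorem 3.1]{LW97}. To check the hypotheses of that theorem it uses results on discs from \cite{COP}, a stable uniqueness theorem for surfaces, and a $2$-adic Arf invariant computation. It then recognises the resulting manifold by Freedman's classification. We use none of these.

Our strategy is to choose a framed immersed compressing disc for $F$, and to tube it into a sphere so that the disc embedding theorem applies. We only use spheres that are null-homologous in $N$. Such spheres can always be framed, and it is enough to control their intersections modulo the norm element of $\Z[\Z_d]$. What remains is to find one unimodular isotropic vector in a coset of a lattice. We do this directly, from the Hasse--Minkowski theorem and an elementary approximation argument.

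\subsection{Applications}
By Theorem~\ref{thm:compress}, the least positive genus allowed by Theorem~\ref{thm:main} can be reached by compressions from \emph{any} simple surface of positive genus with boundary $K$ representing $x$. Taking $K$ to be the unknot and capping off, one also obtains a new proof of the existence theorem of \cite{LW97} for closed simple surfaces of positive genus.

\begin{org}
Section~\ref{sec:prelim} fixes notation and states the results that we quote. Section~\ref{sec:suff} reduces both theorems to a topological proposition and an algebraic one. The first is proved in Sections~\ref{sec:form} and~\ref{sec:disc}, and the second in Section~\ref{sec:alg}.
\end{org}

\begin{ack}
Several ideas below are borrowed. Ambient surgery along framed discs, and the parity argument for framings, come from Freedman--Kirby \cite{FK}; they are used after stabilisation in \cite{LW90,COP}. Garoufalidis and Teichner \cite{GT} applied the disc embedding theorem directly in a surface exterior, to slice knots of Alexander polynomial one. The class $P$ of Section~\ref{sec:disc} appears, for infinite cyclic group, in Conway--Powell \cite{CP}. For earlier work on splitting forms over group rings see \cite{HR,LW97}. Lemma~\ref{lem:approx} is a case of strong approximation \cite{Kne}, and the formulas in our proof of it are those of Eichler transformations.
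\end{ack}

\begin{con}
Manifolds are topological, compact, connected and oriented, and embeddings are locally flat. Immersions are generic. We use normal bundles, transversality and generic immersions as provided by \cite{FQ,PRT}. Hermitian forms are linear in the first variable. The data $N,x,d,K$ are always as in Theorem~\ref{thm:main}, and a \emph{slice surface} is a surface in $N$ with boundary $K$ representing $x$.
\end{con}

\section{Preliminaries}\label{sec:prelim}

\subsection{Simple surfaces and compressions}

A slice surface $F$ has a tubular neighbourhood $F\times D^2$. Let $X_F$ be its exterior. In the exact sequence
\[
H_2(N)\longrightarrow H_2(N,X_F)\cong\Z\longrightarrow H_1(X_F)\longrightarrow0
\]
the first map is intersection with $x$. Thus $H_1(X_F)\cong\Z_d$, generated by a meridian, and $F$ is simple exactly when $\pi_1(X_F)\cong\Z_d$. Every homomorphism $H_1(F)\to\Z_d$ lifts to $\Z$, so we can and do choose the product structure so that $H_1(F\times\{1\})\to H_1(X_F)$ is zero.

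\begin{lemma}\label{lem:start}
There are simple slice surfaces of arbitrarily large genus.
\end{lemma}

\begin{proof}
Represent $x\in H_2(N,\partial N)\cong\pi_2(N)$ by an immersed sphere, resolve its double points, and tube the result to a pushed-in Seifert surface for $K$. This gives a slice surface $F$. The group $\pi_1(X_F)$ is finitely generated, and is normally generated by a meridian $\mathfrak m$. It is therefore generated by finitely many conjugates $g_i\mathfrak mg_i^{-1}$. For each $i$, add a tube to $F$, compatibly with the orientation, along an arc representing $g_i$. By general position the old group surjects onto the new one. Sliding a meridian along the $i$th tube gives the relation $g_i\mathfrak mg_i^{-1}=\mathfrak m$ (compare \cite{Boy}), so the new group is cyclic. Further tubes raise the genus and keep the group cyclic.
\end{proof}

From now on $F$ is a simple slice surface of genus $h$. Let $\gamma$ be a simple closed curve in its interior. Then $\gamma\times\{1\}\subset F\times S^1\subset\partial X_F$ is null-homotopic in $X_F$, so it bounds a properly immersed disc $D$ in $X_F$. We call $D$ a \emph{disc for $\gamma$}. The normal direction of $\gamma$ in $F$ and the $S^1$ direction frame $\partial D$ in $\partial X_F$. Let $e(D)\in\Z$ be the normal Euler number relative to this framing. A disc, or an immersed sphere, is \emph{framed} if its Euler number is zero. Adding a local kink changes the Euler number by $\pm2$, with either sign available.

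\begin{lemma}\label{lem:surgery}
Suppose that a nonseparating curve $\gamma$ has an embedded framed disc $D$, and that some immersed sphere in $X_F$ meets $D$ transversely in exactly one point. Then compressing $F$ along $D$ gives a simple slice surface of genus $h-1$.
\end{lemma}

\begin{proof}
Extend $D$ radially through $F\times D^2$ to $\gamma$. Since $D$ is framed, it thickens to a $3$-dimensional handle $\mathcal H\cong D^2\times[-1,1]$ that meets $F$ in the annular neighbourhood $S^1\times[-1,1]$ of $\gamma$. Replacing this annulus by $D^2\times\{\pm1\}$ gives a connected surface $F'$ of genus $h-1$ with the same boundary and homology class.

The sphere provides a null-homotopy of the meridian of $D$ in $X_F\setminus D$. Hence
\[
\pi_1\bigl(N\setminus(F\cup\mathcal H)\bigr)\cong\pi_1(X_F\setminus D)\cong\Z_d.
\]
Now $F\cup\mathcal H=F'\cup\mathcal H$, and $\mathcal H$ is a thickening of the arc $\{0\}\times[-1,1]$, whose ends lie on $F'$. A loop in $N\setminus F'$ can be pushed off this arc, and then off $\mathcal H$. So $\pi_1(N\setminus F')$ is a quotient of $\Z_d$.
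\end{proof}

\subsection{Hermitian forms}

Let $\Lambda=\Z[\Z_d]=\Z[t]/(t^d-1)$, where $t$ is the meridian. It has the involution $\ol t=t^{-1}$ and the augmentation $\aug\colon\Lambda\to\Z$. Put $\delta=1-t$, $\cN=1+t+\dots+t^{d-1}$ and $\Tr(r)=r+\ol r$. Then $\ker(\aug)=\delta\Lambda$ and $r\cN=\aug(r)\cN$. We use the rings
\[
\Lambda_1:=\Lambda/(\cN)\quad\subset\quad\Gamma:=\Lambda_1[\delta^{-1}]=\Lambda[\delta^{-1}]\quad\subset\quad A:=\Lambda_1\otimes\Q=\prod_{1<f\mid d}\Q(e^{2\pi i/f}),
\]
all of which are zero if $d=1$. The element $\delta$ divides $d=\sum_{i=0}^{d-1}(1-t^i)$ in $\Lambda_1$, and in $\Gamma$ we have
\begin{equation}\label{eq:trace}
\Tr(\delta^{-1})=\frac1{1-t}+\frac1{1-t^{-1}}=1.
\end{equation}
A vector $a$ in a hermitian module is \emph{isotropic} if $\lambda(a,a)=0$. Isotropic vectors $a,b$ with $\lambda(b,a)=1$ form a \emph{hyperbolic pair}.

The module $\pi_2(X_F)=H_2(X_F;\Lambda)$ carries the equivariant intersection form $\lambda$. We also write $\lambda$ for its pairing with $H_2(X_F,\partial X_F;\Lambda)$. In both cases $\aug\lambda$ is the ordinary intersection number in $X_F$. Define
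\[
U:=\ker\bigl(\pi_2(X_F)\to H_2(N)\bigr),\qquad V:=\pi_2(X_F)\otimes_\Lambda A.
\]
Write $[S]\in V$ for the image of $S\in\pi_2(X_F)$, and let $L\subset V$ be the image of $U$. Since $N$ is simply-connected, $U$ is a submodule containing $\delta\pi_2(X_F)$. Thus $L$ is a finitely generated $\Lambda_1$-module spanning $V$. The form extends to $V$, where $\lambda([S],[T])$ is the reduction of $\lambda(S,T)$ modulo $\cN$. Intersection numbers of spheres can be computed in $N$, so
\begin{equation}\label{eq:aug}
\aug\lambda(S,T)=0\qquad\text{for all }S,T\in U.
\end{equation}

\subsection{Three classical theorems}

The first is the disc embedding theorem \cite[Theorem 5.1A]{FQ}, with dual spheres as in \cite[Theorem A]{PRT}. In an oriented manifold its hypothesis on the reduced self-intersection number of $S$ follows from $\lambda(S,S)=0$.

\begin{theorem}\label{thm:DET}
Let $X$ be an oriented $4$-manifold with finite fundamental group, and let $D$ be a properly immersed disc in $X$. Suppose that $S\in\pi_2(X)$ has $\lambda(S,S)=0$ and $\lambda(S,D)=1$. Then there are an embedded disc with the same framed boundary as $D$, and an immersed sphere meeting it transversely in exactly one point.
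\end{theorem}

In the second, $\sigma^{(j)}$ denotes the signature of the intersection form on the $e^{2\pi ij/d}$-eigenspace of $H_2(-;\C)$, for $0<j<d$.

\begin{theorem}\label{thm:sign}\leavevmode
\begin{enumerate}
\item If $\wt M$ is a $d$-fold cyclic cover of a closed $4$-manifold $M$, branched over a surface $G$, with the meridian acting as the chosen generator, then $\sigma^{(j)}(\wt M)=\sigma(M)-\frac{2j(d-j)}{d^2}\,G\cdot G$.
\item The $d$-fold cover of $B^4$ branched over a pushed-in Seifert surface for $K$ has $\sigma^{(j)}=\sigma_K(e^{2\pi ij/d})$.
\end{enumerate}
\end{theorem}

Part (1) is Rokhlin's formula \cite{Rok}; see \cite[Lemma 2.1]{CG}. It follows from the $G$-signature theorem, which holds in the locally flat setting by \cite[Theorem 14B.2]{Wall}. Part (2) is due to Viro \cite{Vir}.

The third collects standard facts about quadratic forms.

\begin{theorem}\label{thm:quad}
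Let $q$ be a quadratic form in $r$ variables over a field $k$. In (2)--(4) assume that $q$ is nondegenerate.
\begin{enumerate}
\item If $k$ is finite and $r\ge3$, then $q$ has a nontrivial zero.
\item If $k$ is a totally real number field, $r\ge5$, and $q$ is indefinite at every real place, then $q$ has a nontrivial zero.
\item If $k$ is a finite extension of $\Q_p$ and $r\ge5$, then $q$ takes every value in $k$.
\item If $k=\Q_p$ and $r\ge3$, then $q$ takes every value in $k^\times$ outside at most one square class.
\end{enumerate}
\end{theorem}

For (1) and (4) see \cite[I.2.2 and IV.2.2]{Ser}. Part (3) follows from \cite[63:19]{OM}, and (2) then follows from the Hasse--Minkowski theorem \cite[66:1]{OM}.

\section{Sufficient Conditions}\label{sec:suff}

The theorems of the introduction follow from two propositions. The first records what we need to know about the exterior of $F$.

\begin{proposition}\label{prop:top}
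Let $F$ be a simple slice surface of genus $h$.
\begin{enumerate}
\item The $\Gamma$-module $L[\delta^{-1}]$ is projective and $\lambda$ is nonsingular on it. The $A$-module $V$ is free of rank $b_2(N)+2h$. For $0<j<d$, the complex hermitian form obtained from $V$ by setting $t=e^{2\pi ij/d}$ has signature $\sigma_j$.
\item Each $T\in U$ is represented by a framed immersed sphere, and $\lambda(T,T)\in\Tr(\delta\Lambda)$.
\item If $h\ge2$, then some nonseparating curve on $F$ has a framed disc.
\item If $D$ is a framed disc for a nonseparating curve, then some $S_0\in U$ has $\aug\lambda(S_0,D)=1$. Moreover, there is $v\in V$ such that $\delta v\in L$, $\lambda(v,v)\in\Tr(\Lambda_1)$, and $\lambda([S],v)$ is the reduction of $\lambda(S,D)$ modulo $\cN$ for all $S\in U$.
\end{enumerate}
\end{proposition}

The second is purely algebraic.

\begin{proposition}\label{prop:alg}
Let $\lambda$ be a hermitian form on a free $A$-module $V$ of rank $n\ge5$ which is indefinite under every ring homomorphism $A\to\C$. Let $L$ be a finitely generated $\Lambda_1$-submodule spanning $V$, and let $v\in V$. Suppose that $\lambda(L,L)$ and $\lambda(L,v)$ lie in $\Lambda_1$, and that
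\begin{enumerate}
\item[(a)] $L[\delta^{-1}]$ is projective over $\Gamma$ and $\lambda$ is nonsingular on it;
\item[(b)] $\lambda(y,y)\in\Tr(\delta\Lambda_1)$ for all $y\in L$;
\item[(c)] $\delta v\in L$ and $\lambda(v,v)\in\Tr(\Lambda_1)$;
\item[(d)] $\lambda(s_0,v)\in1+\delta\Lambda_1$ for some $s_0\in L$.
\end{enumerate}
Then there is a hyperbolic pair $a,b$ with $a\in v+L$ and $b\in L$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:compress}]
Take $D$, $S_0$ and $v$ from Proposition~\ref{prop:top}(3) and (4). As $x\ne0$ we have $b_2(N)\ge1$, so $V$ has rank $n=b_2(N)+2h\ge5$. Each complex form in Proposition~\ref{prop:top}(1) is nonsingular, and it is indefinite because $|\sigma_j|<n$. Hence Proposition~\ref{prop:alg} applies with $s_0=[S_0]$. It gives $S,T\in U$ such that $v+[T]$ and $[S]$ form a hyperbolic pair. (If $d=1$ then $V=0$, and we take $S=T=0$.)

Tube $D$ into a framed sphere representing $T$. The result is a framed disc $D_1$ for the same curve, in the class $D+T$. Modulo $\cN$ we have $\lambda(S,D_1)=\lambda([S],v+[T])=1$, so
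\[
\lambda(S,D_1)=1+\ell\cN\qquad\text{for some }\ell\in\Z.
\]
By \eqref{eq:aug} we have $\aug\lambda(S_0,D_1)=1$, and so $\lambda(\cN S_0,D_1)=\cN$. Therefore $S_1:=S-\ell\cN S_0\in U$ satisfies $\lambda(S_1,D_1)=1$. Since $[S_1]=[S]$ is isotropic, $\lambda(S_1,S_1)$ is an integer multiple of $\cN$. Its augmentation vanishes by \eqref{eq:aug}, so $\lambda(S_1,S_1)=0$. Now apply Theorem~\ref{thm:DET} to $D_1$ and $S_1$, followed by Lemma~\ref{lem:surgery}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that there is a simple slice surface of genus $g$. By Proposition~\ref{prop:top}(1), $|\sigma_j|\le b_2(N)+2g$ for $0<j<d$. Also $|\sigma_0|=|\sigma(N)|\le b_2(N)$.

Conversely, suppose that the inequality holds for some $g>0$. Lemma~\ref{lem:start} gives a simple slice surface of genus $h\ge g$. If $h>g$, then $h\ge2$ and $b_2(N)+2h>b_2(N)+2g\ge|\sigma_j|$ for all $j$. So Theorem~\ref{thm:compress} lowers the genus by one. Repeat until the genus is $g$.
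\end{proof}

\section{The Form on the Exterior}\label{sec:form}

This section establishes the first two parts of Proposition~\ref{prop:top}. It is the only place where the hypothesis on $\Sigma_d(K)$ enters.

\begin{proof}[Proof of Proposition~\ref{prop:top}(1)]
Inverting $\delta$ is an exact functor that kills every module on which $t$ acts trivially. Hence $H_0(X_F;\Gamma)=H_1(X_F;\Gamma)=0$. The boundary of the universal cover of $X_F$ is the union, along a torus, of two pieces. One is $F\times S^1$, where $t$ rotates the circle. The other is a knot exterior in the homology sphere $\Sigma_d(K)$, whose homology is carried by a $t$-invariant meridian. So $t$ acts trivially on the homology of both pieces and of the torus. By Mayer--Vietoris, $H_*(\partial X_F;\Gamma)=0$.

Because $H_0$ and $H_1$ vanish, the $\Gamma$-chain complex of $X_F$ is chain equivalent to a finite complex $C$ of finitely generated projective modules with $C_i=0$ for $i<2$. Because the boundary is acyclic, Poincar\'e duality gives a chain equivalence $C^{4-*}\to C$. Its source vanishes in degrees above $2$, so $H_i(C)=0$ for $i\ne2$. In degree $2$ the duality isomorphism is the composite
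\[
H^2(C)=\ker(C^2\to C^3)\ \subset\ C^2\longrightarrow C_2\longrightarrow\operatorname{coker}(C_3\to C_2)=H_2(C).
\]
Thus $C_2\to H_2(C)$ splits, and $H_2(C)$ is projective. The kernel on the left is the dual module of the cokernel on the right, so $\lambda$ is nonsingular on $H_2(C)=\pi_2(X_F)[\delta^{-1}]$. Being projective, this module embeds in $V$. Its image is $L[\delta^{-1}]$, since $\delta\pi_2(X_F)\subset U$. Over each field factor of $A$ the homology is concentrated in degree $2$, and so has dimension
\[
\chi(X_F)=\chi(N)-\chi(F)=b_2(N)+2h.
\]

Finally, setting $t=e^{2\pi ij/d}$ in $V$ gives, up to a positive scalar, the form on the corresponding eigenspace of the homology of the universal cover. Gluing in $F\times D^2$ to obtain the branched cover $\Sigma_d(F)$ does not change this eigenspace. Cap off $(N,F)$ with the orientation reverse of a pushed-in Seifert surface in $B^4$. This yields a closed surface of self-intersection $x\cdot x$ in a closed manifold of signature $\sigma(N)$. Novikov additivity and Theorem~\ref{thm:sign} give
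\[
\sigma^{(j)}(\Sigma_d(F))-\sigma_K(e^{2\pi ij/d})=\sigma(N)-\frac{2j(d-j)}{d^2}\,x\cdot x.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:top}(2)]
Represent $T$ by an immersed sphere with normal Euler number $e$. Intersecting it with a push-off gives Wall's formula $\lambda(T,T)=\Tr(\mu)+e$, where $\mu\in\Lambda$ is the sum of the signed group elements of the double points, for some ordering of the sheets at each. By \eqref{eq:aug}, $2\aug(\mu)+e=0$. So $e$ is even, and after adding kinks we may assume that $e=0$. Then $\aug(\mu)=0$, that is, $\mu\in\delta\Lambda$.
\end{proof}

\section{The Framing Condition}\label{sec:disc}

We turn to the two parts of Proposition~\ref{prop:top} that concern discs.

\begin{proof}[Proof of Proposition~\ref{prop:top}(3)]
Since we can add kinks, it suffices to find a nonseparating curve with a disc of even Euler number. As $h\ge2$, there are disjoint curves $\gamma_1,\gamma_2$ that are linearly independent in $H_1(F)$. Choose discs $D_1,D_2$ for them. We are done unless both Euler numbers are odd. In that case form the boundary connected sum of $D_1$ and $D_2$ along an arc in $F\times\{1\}$ joining the two curves. The $S^1$ direction is normal to the added band, so the new disc has even Euler number $e(D_1)+e(D_2)$. Its boundary represents $\pm[\gamma_1]\pm[\gamma_2]\neq0$, and is therefore nonseparating.
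\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:top}(4)]
Let $D$ be a framed disc for the nonseparating curve $\gamma$. Choose a curve $\beta\subset F$ crossing $\gamma$ once. The torus $\beta\times S^1$, pushed into the interior of $X_F$, meets $D$ once. It is null-homologous in $N$, since $\beta\times S^1$ bounds $\beta\times D^2$. As $H_2(\Z_d)=0$, the Hurewicz map $\pi_2(X_F)\to H_2(X_F)$ is onto. Let $S_0$ be a preimage of the class of this torus. For a suitable orientation, $S_0\in U$ has $\aug\lambda(S_0,D)=1$.

Since $D$ is framed, it has a parallel copy $D'$ with boundary $\gamma'\times\{1\}$, where $\gamma'$ is a disjoint parallel of $\gamma$ in $F$. The two discs meet only in pairs of points near the double points of $D$. Their equivariant intersection number is therefore $\Tr(\mu)$ for some $\mu\in\Lambda$. In the universal cover, join the lifts $\wt D'$ and $-t\wt D'$ by the annulus
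\[
\gamma'\times\{e^{i\varphi}\mid 0\le\varphi\le2\pi/d\}\ \subset\ F\times S^1.
\]
This gives a sphere $P\in\pi_2(X_F)$. Its image in $H_2(X_F)$ is $\pm[\gamma'\times S^1]$, so $P\in U$. The annulus lies in the boundary, so $P$ maps to $\delta D$ in $H_2(X_F,\partial X_F;\Lambda)$. The annulus also misses every lift of $D$, because $\gamma'\cap\gamma=\emptyset$. Hence
\[
\lambda(S,P)=\ol\delta\,\lambda(S,D)\quad\text{for all }S\in U,\qquad\text{and}\qquad\lambda(P,D)=\delta\Tr(\mu).
\]
Put $v=\delta^{-1}[P]$, so that $\delta v\in L$. The first formula shows that $\lambda([S],v)=\lambda(S,D)$ in $\Lambda_1$. Taking $S=P$ and using the second gives $\lambda(v,v)=\Tr(\mu)$.
\end{proof}

\section{Finding a Hyperbolic Pair}\label{sec:alg}

It remains to prove Proposition~\ref{prop:alg}, and we keep its notation. We may assume that $d>1$. We first find a hyperbolic pair with denominators. We then solve the problem $p$-adically at the primes in the denominators, and approximate that solution.

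By (a), $\lambda$ is nonsingular on $V$. On each field factor of $A$, the function $y\mapsto\lambda(y,y)$ is a nondegenerate quadratic form over the maximal real subfield. It has $n$ variables on the factor $\Q$ where $t=-1$, if there is one, and $2n$ variables on the others. It is indefinite at every real place. By Theorem~\ref{thm:quad}(2) there is an isotropic $u_0\in V$ that is nonzero in every factor. Choose $z\in V$ with $\lambda(z,u_0)=1$. By \eqref{eq:trace}, the vectors $u_0$ and $u_1:=z-\delta^{-1}\lambda(z,z)u_0$ form a hyperbolic pair.

Fix a positive multiple $m$ of $d$ such that $u_0,u_1\in L':=L[1/m]$. Then $\delta^{-1}\in\Lambda_1[1/m]$ and $v\in L'$. A hat on a ring or module denotes the tensor product with $\prod_{p\mid m}\wh\Z_p$, where $\wh\Z_p$ is the ring of $p$-adic integers. Thus $\wh A$ is a finite product of $p$-adic fields, and $\wh L$ is an open subgroup of $\wh V$. Since $L$ is a finitely generated free abelian group, $L'\cap\wh L=L$, and $L'$ is dense in $\wh V$ by the Chinese remainder theorem.

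\subsection{The $p$-adic solution}

\begin{lemma}\label{lem:local}
There is an isotropic vector $\hat a\in v+\wh L$ with $\lambda(\wh L,\hat a)=\wh\Lambda_1$.
\end{lemma}

\begin{proof}
The ring $\wh\Lambda_1$ is a finite product of complete local rings with finite residue fields, and the involution permutes the factors. So we may work over one ring $B$ which is either an invariant local factor or the product of two interchanged ones. Let $J$ be its Jacobson radical. Write $L_B$ and $v_B$ for the $B$-components of $\wh L$ and $v$. We first find $y\in v_B+L_B$ and $s\in L_B$ such that
\begin{equation}\label{eq:start}
\lambda(s,y)=1,\qquad\lambda(y,y)=\Tr(r),\qquad\lambda(s,s)=\Tr(r')\qquad\text{with }r\in B,\ r'\in J.
\end{equation}
As $\ol\delta=-t^{-1}\delta$, either $\delta\in J$ or $\delta$ is a unit of $B$.

If $\delta\in J$, then $\lambda(s_0,v)$ is a unit of $B$ by (d). Take $y=v_B$ and $s=\lambda(s_0,v)^{-1}s_0\in L_B$. Then \eqref{eq:start} follows from (b) and (c).

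If $\delta$ is a unit, then $B$ is a $\Gamma$-algebra. By (a), $L_B$ is free of rank $n$ and $\lambda$ is nonsingular on it. By (c), $v_B+L_B=L_B$. The subring $k\subset B/J$ fixed by the involution is a finite field. After choosing a basis, $s\mapsto\lambda(s,s)$ restricts to a $k$-valued quadratic form on $k^n\subset L_B/JL_B$. This has a nontrivial zero by Theorem~\ref{thm:quad}(1). Lift it to $s\in L_B$. Then $\lambda(s,s)\in J$ and some coordinate of $s$ is a unit. Nonsingularity gives $y\in L_B$ with $\lambda(s,y)=1$. By \eqref{eq:trace} we can take $r=\delta^{-1}\lambda(y,y)$ and $r'=\delta^{-1}\lambda(s,s)$.

In both cases \eqref{eq:start} gives, for $c\in B$,
\[
\lambda(y+cs,y+cs)=\Tr(r+c+c\ol cr'),\qquad\lambda(s,y+cs)\in1+J.
\]
Since $r'\in J$, the map $c\mapsto-r-c\ol cr'$ is a contraction of $B$ in the $J$-adic metric. If $c$ is its fixed point, then $y+cs$ is isotropic and pairs with $s$ to a unit. We take it as the $B$-component of $\hat a$.
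\end{proof}

\subsection{Approximation}

Let $\cG$ be the set of isotropic $u\in L'$ with $\lambda(L',u)=\Lambda_1[1/m]$, and let $\ol\cG$ be its closure in $\wh V$.

\begin{lemma}\label{lem:approx}
Every isotropic $\hat a\in\wh V$ with $\lambda(\wh V,\hat a)=\wh A$ lies in $\ol\cG$.
\end{lemma}

\begin{proof}
We will join $\hat a$ to an element of $\cG$ by a chain of two hyperbolic pairs.

\begin{claim}\label{cl:step}
If $u,y\in\wh V$ is a hyperbolic pair and $u\in\ol\cG$, then $y\in\ol\cG$.
\end{claim}

Suppose first that $u\in\cG$, and choose $u'\in L'$ with $\lambda(u',u)=1$. For $z\in\wh V$ put
\[
z'=z+(1-\lambda(z,u))u',\qquad\rho(z)=z'-\delta^{-1}\lambda(z',z')u.
\]
Then $\lambda(z',u)=1$, and by \eqref{eq:trace} the pair $u,\rho(z)$ is hyperbolic. So $\rho(L')\subset\cG$. As $\rho$ is continuous, $\rho(y)=y$, and $L'$ is dense, we get $y\in\ol\cG$. In general, choose $u^{(i)}\in\cG$ converging to $u$. For large $i$ the element $\lambda(y,u^{(i)})$ is a unit of $\wh A$, and $\lambda(y,u^{(i)})^{-1}y\in\ol\cG$ by the first case. These vectors converge to $y$.

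\begin{claim}\label{cl:generic}
There is $u\in\cG$ such that $\alpha:=\lambda(u,\hat a)$ is a unit of $\wh A$.
\end{claim}

Let $W$ be the orthogonal complement of $u_0,u_1$ in $L'$, a free $\Z[1/m]$-module of finite rank. For $w\in W$, the vector $u=u_0+w-\delta^{-1}\lambda(w,w)u_1$ forms a hyperbolic pair with $u_1$, and so lies in $\cG$. In each field factor of $\wh A$,
\[
\lambda(u,\hat a)=\lambda(u_0,\hat a)+\lambda(w,\hat a)-\delta^{-1}\lambda(w,w)\lambda(u_1,\hat a)
\]
is a polynomial in the coordinates of $w$, whose three terms are homogeneous of degrees $0$, $1$ and $2$. The polynomial $\lambda(w,w)$ is nonzero in that factor, because $W\otimes\Q$ is nonsingular of rank $n-2>0$ over $A$. If all three terms vanished identically, then $\lambda(-,\hat a)$ would vanish in that factor on $u_0$, $W$ and $u_1$. These span $\wh V$, so this contradicts the hypothesis on $\hat a$. Finitely many nonzero polynomials over fields of characteristic zero are simultaneously nonzero at some integer point, and the claim follows.

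\begin{claim}\label{cl:represent}
The vector $u$ can be chosen so that some $w\in\wh V$, orthogonal to both $u$ and $\hat a$, has $\lambda(w,w)=-\Tr(\alpha^{-1})$.
\end{claim}

Since $\alpha$ is a unit, $\{u,\hat a\}^\perp$ is nonsingular and free of rank $n-2$ over $\wh A$. The subring of $\wh A$ fixed by the involution is a product of $p$-adic fields. Over each of them, the equation asks that a nondegenerate quadratic form take a given value. Away from the factors where $t=-1$, this form has $2(n-2)\ge6$ variables, and Theorem~\ref{thm:quad}(3) applies.

If $d$ is even, there remains one factor $\Q_p$ with $t=-1$ for each $p\mid m$. There the form has $n-2\ge3$ variables, and the required value is $-2/\alpha_p$, where $\alpha_p$ is the component of $\alpha$. By Theorem~\ref{thm:quad}(4), at most one square class is missed. So the equation is solvable whenever the valuation of $\alpha_p$ has a suitable parity. Multiply $u$ by the product of those primes $p\mid m$ at which the parity is wrong. This corrects all the parities, keeps $u$ in $\cG$, and does not change $\{u,\hat a\}^\perp$. The claim follows.

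To finish, put $y=\alpha^{-1}u+\ol\alpha^{\,-1}\hat a+w$. Then
\[
\lambda(y,u)=\lambda(y,\hat a)=1,\qquad\lambda(y,y)=\Tr(\alpha^{-1})+\lambda(w,w)=0.
\]
Claim~\ref{cl:step} gives first $y\in\ol\cG$, and then $\hat a\in\ol\cG$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:alg}]
Take $\hat a$ from Lemma~\ref{lem:local}. By Lemma~\ref{lem:approx}, the open set $\hat a+m\wh L$ contains some $a\in\cG$. This vector is isotropic, and $a-v\in L'\cap\wh L=L$. The ideal $\lambda(L,a)\subset\Lambda_1$ contains a power of $m$, because $a\in\cG$. It also surjects onto $\Lambda_1/m\Lambda_1=\wh\Lambda_1/m\wh\Lambda_1$, because $\lambda(\wh L,\hat a)=\wh\Lambda_1$. It is therefore all of $\Lambda_1$.

Choose $b_0\in L$ with $\lambda(b_0,a)=1$. By (b), $\lambda(b_0,b_0)=\Tr(\delta r)$ for some $r\in\Lambda_1$. By (c), $\delta a\in L$, so $b:=b_0-r\delta a$ lies in $L$. It satisfies $\lambda(b,a)=1$ and $\lambda(b,b)=\Tr(\delta r)-\Tr(\delta r)=0$.
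\end{proof}

\end{document}
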